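\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\X{\mathbb X}
\def\Ac{\mathcal A}\def\Cc{\mathcal C}\def\Gc{\mathcal G}\def\Hc{\mathcal H}\def\Ic{\mathcal I}
\def\Lc{\mathcal L}\def\Nc{\mathcal N}\def\Pc{\mathcal P}\def\Sc{\mathcal S}\def\Wc{\mathcal W}
\def\d{\mathrm d}\def\e{\mathrm e}\def\eps{\varepsilon}
\newcommand{\muin}{\mu_{\rm in}}
\newcommand{\mufin}{\mu_{\rm fin}}
\newcommand{\Ve}{\mathcal V_{\rm e}}
\newcommand{\Vb}{\overline{\mathcal V}_{\rm e}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}
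\title{The optimal convergence rate for mean field Schr\"odinger problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Schr\"odinger problem for $N$ interacting particles, each of which must reach a prescribed terminal law. For an even potential with bounded Hessian and marginals with a moment of order larger than two, we prove that the difference between the value and its limit lies between $-CN^{-1/2}$ and $CN^{-1}$. For a deterministic initial condition and a target with four moments, the lower bound improves to $-CN^{-1}\log N$. All three orders are attained. No convexity, uniqueness, small time or functional inequality is assumed. The limit is the convexification of the mean field cost in the terminal law. We also prove convergence to this limit for general costs, drifts and possibly degenerate noise, assuming only second moments.
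\end{abstract}

\tableofcontents

\section{Introduction}

Schr\"odinger \cite{Sch} asked how a large population of independent Brownian particles most probably moves between two observed distributions $\muin$ and $\mufin$. The answer minimizes relative entropy under marginal constraints. Equivalently, it steers $\muin$ to $\mufin$ with least quadratic effort, see F\"ollmer \cite{Fol88} and L\'eonard \cite{Leo14}. Backhoff, Conforti, Gentil and L\'eonard \cite{BCGL} extended the question to particles interacting through a potential $\Psi$.

We now describe the two problems to be compared. Fix $T>0$ and a probability space carrying independent Brownian motions $(W^i)_{i\ge1}$, an independent initial $\sigma$-field $\mathcal F_0$, and i.i.d.\ $\mathcal F_0$-measurable variables $(X^i_0)_{i\ge1}$ with law $\muin\in\Pc_2(\R^m)$. The finite particle problem is
\begin{equation}\label{eq:VN}
\Ve^N:=\inf\bigg\{\frac1{2N}\sum_{i=1}^N\E\int_0^T|\alpha^i_t|^2\d t:\ \d X^i_t=\Big(\alpha^i_t-\frac1N\sum_{j=1}^N\nabla\Psi(X^i_t-X^j_t)\Big)\d t+\d W^i_t,\ X^i_T\sim\mufin\bigg\}.
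\end{equation}
The controls are square integrable and progressive for the filtration generated by $\mathcal F_0$ and $W^1,\dots,W^N$. With $(X_0,W):=(X_0^1,W^1)$, the mean field Schr\"odinger problem with target $\nu$ is
\[
\Ve(\nu):=\inf\bigg\{\frac12\E\int_0^T|\alpha_t|^2\d t:\ \d X_t=\big(\alpha_t-\nabla\Psi*\Lc(X_t)(X_t)\big)\d t+\d W_t,\ X_T\sim\nu\bigg\}.
\]
The constraint in \eqref{eq:VN} concerns one particle at a time. The population may therefore toss a coin and aim at a random target whose mean is $\mufin$. This leads to the convexified value
\[
\Vb:=\inf\Big\{\sum_jp_j\Ve(\nu_j):\ \sum_jp_j\nu_j=\mufin\Big\}\le\Ve(\mufin),
\]
where the infimum runs over finite convex combinations.

The convergence of $\Ve^N$ was the question behind the work of Hern\'andez and Tangpi \cite{HT23}. Their convergence theorem, \cite[Theorem 1.2]{HT23}, treats $\Psi(x)=|x|^2/2$ after relaxing the constraint to domination by $\mufin$ in convex order. The closest earlier result is in their recent paper \cite{HT26}. There they show that the mean field value need not be convex in the target, and they identify its lower semicontinuous convex envelope with a problem over randomized flows. For quadratic cost and elliptic noise, they prove that the particle values with exact constraints converge to this envelope. The identification of the limit is thus due to them. Their convergence theorem is qualitative, and its proof, which also yields an optimal potential, uses structural assumptions including a Poincar\'e inequality for the target. De Vecchi and Rigoni \cite{DR} also give qualitative results for problems of Schr\"odinger type.

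Much more is known when the constraint is replaced by a terminal cost. Convergence was proved by Lacker \cite{Lac}, an algebraic rate by Cardaliaguet, Daudin, Jackson and Souganidis \cite{CDJS}, and optimal rates by Daudin, Delarue and Jackson \cite{DDJ} and Munoz \cite{Mun}. The constants in these rates depend on the regularity of the terminal cost, so they do not pass to a hard constraint by penalization.

\paragraph*{Main results for the entropic Schr\"odinger problem.}
Our first result removes every assumption on the marginals beyond second moments.

\begin{theorem}\label{thm:limit}
Let $\nabla\Psi$ be Lipschitz and $\muin,\mufin\in\Pc_2(\R^m)$. Then $\Ve^N\to\Vb$ in $[0,\infty]$.
\end{theorem}

This is a special case of Theorem \ref{thm:general}, which allows non-quadratic and non-convex costs, nonlinear interactions, degenerate noise and any convex set of terminal laws. Our main result is the rate.

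\begin{theorem}\label{thm:rate}
Let $\Psi\in C^2(\R^m)$ be even with bounded Hessian, let $\muin,\mufin\in\Pc_q(\R^m)$ for some $q>2$, and suppose $\Ve(\mufin)<\infty$. There is a constant $C$, depending only on $m$, $T$, $q$, $\|\nabla^2\Psi\|_\infty$ and the $q$-th moments of $\muin$ and $\mufin$, such that the following hold.
\begin{enumerate}
\item[$(i)$] For every $N\ge1$,
\[
-\frac C{\sqrt N}\le\Ve^N-\Vb\le\frac CN.
\]
\item[$(ii)$] If $\muin$ is a Dirac mass and $q\ge4$, then $\Ve^N-\Vb\ge-CN^{-1}\log N$ for every $N\ge2$.
\end{enumerate}
\end{theorem}

None of these orders can be improved, even for the potential of \cite[Theorem 1.2]{HT23}.

\begin{theorem}\label{thm:sharp}
Let $m=1$, $\Psi(x)=x^2/2$, $\muin=\mathsf N(0,a^2)$ with $a\ge0$, and $\mufin=\mathsf N(0,v)$ with $v>0$. Set
\[
s:=\frac{1-\e^{-2T}}2<T,\qquad v_*:=\frac s{1-s/T}+\frac{\e^{-2T}a^2}{(1-s/T)^2}.
\]
If $v>v_*$, then $\Vb<\Ve(\mufin)<\infty$ and, as $N\to\infty$,
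\[
\sqrt N\,(\Ve^N-\Vb)\to-\frac{a\sqrt{v-v_*}}T\quad\text{if }a>0,\qquad \frac N{\log N}(\Ve^N-\Vb)\to-\frac12\quad\text{if }a=0.
\]
If $v$ is smaller than and close enough to $s+\e^{-2T}a^2$, then $\inf_NN(\Ve^N-\Vb)>0$.
\end{theorem}

We do not know whether Theorem \ref{thm:rate}$(i)$ holds at the endpoint $q=2$. For non-quadratic costs or non-gradient drifts, we obtain convergence and a one-sided estimate, but not a sharp rate.

The difficulty in Theorem \ref{thm:rate} is to turn a particle strategy into a random mean field strategy while keeping both constraints exactly. We first average the successive conditional laws of the particles, as in the weak convergence approach of Dupuis and Ellis \cite{DE}. The result has the right cost and the right mean terminal law, but it starts from the empirical measure of the initial positions. Moving that measure to $\muin$ by optimal transport would give an exponent depending on the dimension. We instead leave the trajectories untouched and exchange them between realizations of the system. The exchange uses Marton's sequential coupling \cite{Mar} and is applied in small steps, as in the method of Frank and Wolfe \cite{FW}. Its cost is estimated by chaining, in the spirit of Asadi, Abbe and Verd\'u \cite{AAV}, with nets built by Maurey's sampling argument \cite{Pis}. The principle that a mean field error is governed by the size of the set of gradients comes from Chatterjee and Dembo \cite{CD}, see also Augeri \cite{Aug}.

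Part $(ii)$ rests on a recursion for conditional entropies. The conditioning is the one used in entropic proofs of de Finetti's theorem \cite{BGK}. Eldan \cite{Eld} obtained a logarithmic error for Ising models of bounded rank.

\paragraph*{Organization of the paper.}
Section \ref{sec:problem} sets up the general problem and Section \ref{sec:limit} proves its convergence. Section \ref{sec:rate} proves Theorems \ref{thm:rate} and \ref{thm:sharp}. Three technical lemmas are proved in the Appendix.

\paragraph*{Notation.}
We write $\Lc(X)$ for the law of $X$, $\mu(\varphi):=\int\varphi\,\d\mu$, $\X:=(X^1,\dots,X^N)$ and $L^N(\X):=\frac1N\sum_i\delta_{X^i}$. The set $\Pc_q$ consists of the probability measures with finite $q$-th moment, $\Wc_2$ is the Wasserstein distance and $\Hc$ is relative entropy. The Euclidean norm is $|\cdot|$, the supremum norm of a path is $\|\cdot\|$, and $\langle x\rangle:=(1+|x|^2)^{1/2}$. Constants $C$ may change from line to line and never depend on $N$. We often use the inequality
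\begin{equation}\label{eq:hell}
\int\big(\sqrt{\d\mu}-\sqrt{\d\nu}\big)^2\le\Hc(\mu|\nu).
\end{equation}
Statements of \cite{HT23} are quoted from its arXiv version.

\section{Problem statement and convexification}\label{sec:problem}

Let the $W^i$ be $d$-dimensional and let $\sigma\in\R^{m\times d}$ be arbitrary. For $z=(x,a,\mu)$ and $z'=(x',a',\mu')$ in $\R^m\times\R^m\times\Pc_2(\R^m)$, put $\mathsf d(z,z'):=|x-x'|+|a-a'|+\Wc_2(\mu,\mu')$ and $|z|:=\mathsf d(z,(0,0,\delta_0))$.

\begin{assumption}\label{ass}
The drift $b$ and the cost $f$ are Borel, and there is $\ell>0$ such that, for all $t,z,z'$,
\begin{enumerate}
\item[$(i)$] $|b(t,0,\delta_0)|\le\ell$ and $|b(t,x,\mu)-b(t,x',\mu')|\le\ell(|x-x'|+\Wc_2(\mu,\mu'))$;
\item[$(ii)$] $\ell^{-1}|a|^2-\ell\le f(t,z)\le\ell(1+|z|^2)$ and $|f(t,z)-f(t,z')|\le\ell(1+|z|+|z'|)\mathsf d(z,z')$.
\end{enumerate}
\end{assumption}

This follows from Assumptions 2.4 and 2.5 of \cite{HT23} when the control set there is $\R^m$. Given square integrable $\R^m$-valued controls, consider
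\[
\d X_t=\big(\alpha_t+b(t,X_t,\Lc(X_t))\big)\d t+\sigma\d W_t,\qquad
\d X^i_t=\big(\alpha^i_t+b(t,X^i_t,L^N(\X_t))\big)\d t+\sigma\d W^i_t.
\]
For $\nu\in\Pc_2(\R^m)$ and a convex set $\Cc\subseteq\Pc_2(\R^m)$, define
\begin{align*}
V(\nu)&:=\inf\Big\{\E\int_0^Tf(t,X_t,\alpha_t,\Lc(X_t))\d t:\ X_T\sim\nu\Big\},\\
V^N(\Cc)&:=\inf\Big\{\frac1N\sum_{i=1}^N\E\int_0^Tf(t,X^i_t,\alpha^i_t,L^N(\X_t))\d t:\ \Lc(X^i_T)\in\Cc\text{ for all }i\Big\},\\
\overline V(\Cc)&:=\inf\Big\{\sum_jp_jV(\nu_j):\ \sum_jp_j\nu_j\in\Cc\Big\},
\end{align*}
the last infimum again being over finite convex combinations.

It is convenient to use the total drift $\beta=\alpha+b$ as the control, so that $X_t=X_0+\int_0^t\beta_u\d u+\sigma W_t$. This is a bijection between square integrable controls in both problems. The cost becomes $\hat f(t,x,\beta,\mu):=f(t,x,\beta-b(t,x,\mu),\mu)$. By Assumption \ref{ass}, any two processes $(z_t)$ and $(z'_t)$ satisfy
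\begin{equation}\label{eq:stab}
\E\int_0^T|\hat f(t,z_t)-\hat f(t,z_t')|\d t\le C\Big(1+\E\int_0^T(|z_t|^2+|z'_t|^2)\d t\Big)^{1/2}\Big(\E\int_0^T\mathsf d(z_t,z_t')^2\d t\Big)^{1/2}.
\end{equation}
The next lemma, proved in the Appendix, lets us change the probability space despite the exact constraint.

\begin{lemma}\label{lem:weak}
Under Assumption \ref{ass}, $V(\nu)$ and $V^N(\Cc)$ are unchanged if the infima are also taken over all filtered probability spaces carrying the Brownian motions and the i.i.d.\ initial positions.
\end{lemma}

We shall use Girsanov's theorem in the following form, see \cite{Fol88,Leo12}. If $B$ is a Brownian motion for some filtration under $P$ and $\Hc(P'|P)<\infty$, there is a progressive process $\gamma$ such that, for the same filtration,
\begin{equation}\label{eq:girs}
B-\int_0^\cdot\gamma_t\d t\ \text{ is a $P'$-Brownian motion, and }\ \frac12\E^{P'}\int_0^T|\gamma_t|^2\d t\le\Hc(P'|P).
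\end{equation}

\section{Finite particle approximation: Convergence of the values}\label{sec:limit}

The following theorem contains Theorem \ref{thm:limit}.

\begin{theorem}\label{thm:general}
Let Assumption \ref{ass} hold, let $\muin\in\Pc_2(\R^m)$ and let $\Cc\subseteq\Pc_2(\R^m)$ be convex. If $\overline V(\Cc)=\infty$, then $V^N(\Cc)=\infty$ for all $N$. Otherwise every $V^N(\Cc)$ is finite, $V^N(\Cc)\to\overline V(\Cc)$, and
\begin{equation}\label{eq:alg}
\overline V(\Cc)\le V^N(\Cc)+C\big(N^{-1/(5m+5)}+w_N\big),\qquad w_N^2:=\E\,\Wc_2^2(L^N(\X_0),\muin).
\end{equation}
\end{theorem}

\begin{proof}
{\bf Step 1.} We prove the upper bound. Let $\sum_jp_j\nu_j\in\Cc$ and let $(X^{(j)},\beta^{(j)})$ be admissible for $V(\nu_j)$. At time $0$, draw an independent index $j$ with law $(p_j)$, and let the particles be independent copies of $X^{(j)}$. This is admissible by Lemma \ref{lem:weak}. Given $j$, the law of large numbers and dominated convergence give $\E\int_0^T\Wc_2^2(L^N(\X_t),\Lc(X_t^{(j)}))\d t\to0$. By \eqref{eq:stab}, if $\overline V(\Cc)<\infty$, then each $V^N(\Cc)$ is finite and $\limsup_NV^N(\Cc)\le\overline V(\Cc)$.

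\step2 Fix an admissible particle system with cost $J\le J_0$. In the rest of the proof, constants may depend on $J_0$. Coercivity and Gronwall's inequality give $\frac1N\sum_i\E[\|X^i\|^2+\int_0^T|\beta^i_t|^2\d t]\le C$. We summarize the empirical flow by a variable $G$ of small Shannon entropy ${\rm Ent}(G)$.

Let $\eps:=N^{-1/(5m+5)}$. Divide $[0,T]$ into $\lceil\eps^{-2}\rceil$ equal intervals and $\R^m$ into cubes $c$ of side $\eps$ and centre $x_c$. Let $G$ list the number of particles in each cube at each grid time. Rounding time down and moving particles to the centres gives a $G$-measurable flow $\eta$ with
\begin{equation}\label{eq:eta}
\E\int_0^T\Wc_2^2(L^N(\X_t),\eta_t)\d t\le C\eps^2.
\end{equation}
A nonnegative integer variable with mean $y$ has entropy at most $(1+y)\log(1+y)-y\log y\le Cy^{m/(m+1)}$. At a fixed grid time, write $Np_c$ for the mean count of $c$. Then $\sum_cp_c\langle x_c\rangle^2\le C$, so H\"older's inequality gives
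\[
\sum_cp_c^{m/(m+1)}\le C\Big(\sum_c\langle x_c\rangle^{-2m}\Big)^{1/(m+1)}\le C\eps^{-1}.
\]
By subadditivity, ${\rm Ent}(G)\le C\eps^{-3}N^{m/(m+1)}=CN\eps^2$. We merge all but finitely many values of $G$ into one value, on which we put $\eta:=\delta_0$. This does not increase the entropy, and \eqref{eq:eta} persists if enough values are kept.

\step3 We condition on $G$. Add to the initial $\sigma$-field a uniform index $I\in\{1,\dots,N\}$ and a uniform variable on $[0,1]$, independent of each other and of the system. Let $\P^g:=\P(\cdot\,|G=g)$. Since $\Hc(\P^g|\P)=-\log\P(G=g)$, \eqref{eq:girs} gives drifts $\gamma^{g,i}$ such that $W^I-\int_0^\cdot\gamma_t^{g,I}\d t$ is a $\P^g$-Brownian motion and
\[
\E\int_0^T|\gamma_t^{G,I}|^2\d t\le\frac2N{\rm Ent}(G)\le C\eps^2.
\]
Under $\P^g$, use the uniform variable to construct at time $0$ a variable $\xi^g\sim\muin$ optimally coupled with $X_0^I$. The law of $X^I_t$ under $\P^g$ is $\E^gL^N(\X_t)$. Convexity of $\Wc_2^2$ thus gives $\E|\xi^G-X_0^I|^2\le w_N^2$. Set
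\[
Y^g_t:=X^I_t+(1-t/T)(\xi^g-X_0^I),\qquad\mu^g_t:=\P^g\circ(Y_t^g)^{-1}.
\]
Under $\P^g$, the process $Y^g$ starts from $\muin$ and has total drift $\beta^I+\sigma\gamma^{g,I}-(\xi^g-X^I_0)/T$. Also $\E\mu_T^G=\Lc(X^I_T)\in\Cc$. By convexity, $\Wc_2^2(\E^gL^N(\X_t),\eta_t)\le\E^g\Wc_2^2(L^N(\X_t),\eta_t)$ on $\{G=g\}$. Hence \eqref{eq:eta} and the triangle inequality yield
\[
\E\int_0^T\Wc_2^2(\mu^G_t,L^N(\X_t))\d t\le C(\eps^2+w_N^2).
\]
Lemma \ref{lem:weak} and \eqref{eq:stab} now give $\overline V(\Cc)\le\E V(\mu^G_T)\le J+C(\eps+w_N)$. In particular $\overline V(\Cc)$ is finite if some $V^N(\Cc)$ is. In that case Step 1 allows the choice $J_0:=1+\sup_NV^N(\Cc)$, which proves \eqref{eq:alg}. As $w_N\to0$, the proof is complete.
\end{proof}

\begin{remark}
Take $\Cc=\{\nu:\nu\le_{\rm cvx}\mufin\}$ and $V_c:=\inf_{\nu\in\Cc}V(\nu)$, the relaxed problem of \cite{HT23}.

$(i)$ Suppose $b(t,x,\mu)=\int(y-x)\mu(\d y)$ and $f=f_1(t,a)$ is convex in $a$. If $\alpha^j$ steers $X_0$ to $\nu_j$, then $\sum_jp_j\alpha^j$ steers it to a law dominated by $\sum_jp_j\nu_j$ in convex order, at no more than the average cost. Hence $\overline V(\Cc)=V_c$, and we recover \cite[Theorem 1.2]{HT23}.

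$(ii)$ In the general statement \cite[Theorem 4.4]{HT23}, the limit $V_c$ has to be replaced by $\overline V(\Cc)$. Indeed, let $m=d=T=\sigma=1$, $b=0$, $\muin=\delta_0$, $\mufin=\frac12\mathsf N(-\pi,1)+\frac12\mathsf N(\pi,1)$ and $f=a^2/2+\pi^2(1+\cos\int y\,\mu(\d y))$. The constraint forces $u(t):=\E X_t$ to vanish at $0$ and $1$. Since $\int\dot u^2\ge\pi^2\int u^2$ and $\cos u\ge1-u^2/2$, we get $V_c=2\pi^2$, attained by $\alpha=0$. The constant controls $\pm\pi$ give $\overline V(\Cc)\le3\pi^2/2$.
\end{remark}

\section{Entropic Schr\"odinger problem: The optimal rate}\label{sec:rate}

Throughout this section the assumptions of Theorem \ref{thm:rate} hold, and constants depend only on the quantities listed there. We may assume $\Psi(0)=0$ and $q\le4$. We put $\delta:=q/2-1\in(0,1]$ and $K:=\nabla\Psi$, an odd Lipschitz map.

Let $S:=C([0,T];\R^m)$. For a law $Q$ on $S$, denote by $Q_t$ its marginals and by $Q_{0T}$ the law of the endpoints. Let $Q^x$ and $Q^{xy}$ be its conditional laws given the initial point and given both endpoints. Similarly, $R^x$ is the Wiener measure started at $x$, $R^{xy}$ is the Brownian bridge, and $R:=\int R^x\muin(\d x)$.

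Let $\P^N$ be the law of the uncontrolled particle system. Call a law $\Q$ on $S^N$ admissible if its initial law is $\muin^{\otimes N}$, each particle ends with law $\mufin$, and $\Hc(\Q|\P^N)<\infty$. The entropy of a controlled law is at most half the expected squared $L^2$ norm of the control \cite[Proposition 1]{Leh}. Together with \eqref{eq:girs} and Lemma \ref{lem:weak}, this gives
\begin{equation}\label{eq:ent}
\Ve^N=\inf\big\{N^{-1}\Hc(\Q|\P^N):\ \Q\text{ admissible}\big\}.
\end{equation}
The entropy does not increase if we symmetrize $\Q$ and replace its conditional law given $(\X_0,\X_T)$ by that of $\P^N$. We may thus restrict \eqref{eq:ent} to exchangeable admissible laws with the bridges of $\P^N$. We call such laws \emph{reduced}.

With $\Phi(x^1,\dots,x^N):=\frac1{2N}\sum_{i,j}\Psi(x^i-x^j)$, the formulas of Girsanov and It\^o give
\begin{equation}\label{eq:gibbs}
-\log\frac{\d\P^N}{\d R^{\otimes N}}=\Phi(\X_T)-\Phi(\X_0)+\frac12\int_0^T(|\nabla\Phi|^2-\Delta\Phi)(\X_t)\d t=NF(L^N(\X))+\frac T2\Delta\Psi(0),
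\end{equation}
where
\[
F(Q):=\frac12Q_T(\Psi*Q_T)-\frac12Q_0(\Psi*Q_0)+\frac12\int_0^TQ_t\big(|K*Q_t|^2-\Delta\Psi*Q_t\big)\d t.
\]
Note that $F(Q)=Q^{\otimes3}(U)$ for a kernel with $|U(x,y,z)|\le C(1+\|x\|^2+\|y\|^2+\|z\|^2)$. We measure the entropy and the regularity of a path law by
\[
\Sc(Q):=\int\Hc(Q^x|R^x)Q_0(\d x),\qquad\Nc(Q):=1+Q(\|\cdot\|^q)+\int\Hc(Q^{xy}|R^{xy})^{q/2}Q_{0T}(\d x,\d y).
\]
Conditional laws of a mixture are mixtures of conditional laws. Hence, for a random law $P$ and a law $Q$,
\begin{equation}\label{eq:jensen}
\Nc(\E P)\le\E\Nc(P),\qquad\Nc(Q)=\int\Nc(Q^x)Q_0(\d x),\qquad\text{and likewise for }\Sc.
\end{equation}

\subsection{Preparatory lemmas}

We start with the passage from random mean field laws to particles.

\begin{lemma}\label{lem:mix}
Let $\Pi$ be a random law on $S$ with $\Pi_0=\muin$ a.s., $\E\Pi_T=\mufin$ and $\E\Pi(\|\cdot\|^2)<\infty$. For all $n\ge1$,
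\[
\Ve^n\le\E[\Sc(\Pi)+F(\Pi)]+\frac Cn\big(1+\E\Pi(\|\cdot\|^2)\big).
\]
Consequently $\Vb\le\E[\Sc(\Pi)+F(\Pi)]$.
\end{lemma}
\begin{proof}
The law $\E\Pi^{\otimes n}$ meets the constraints, and its entropy relative to $R^{\otimes n}$ is at most $n\E\Sc(\Pi)$. In $F(L^n(\X))$, a proportion at most $3/n$ of the triples has a repeated index, and every other triple has mean $\E F(\Pi)$. Apply \eqref{eq:ent} and \eqref{eq:gibbs}, and then Theorem \ref{thm:limit}.
\end{proof}

From now on we fix a reduced law $\Q$ and work on $(S^N,\Q)$, whose points are denoted by $\omega$. Define
\[
\Gc_i:=\sigma(\X_0,X^1,\dots,X^i),\qquad Q^{(i)}:=\Lc(X^i|\Gc_{i-1}),\qquad\widehat Q:=\frac1N\sum_{i=1}^NQ^{(i)}.
\]
Then $\widehat Q_0=L^N(\X_0)$ and $\E\widehat Q_T=\mufin$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:apriori}
We have $\E\Nc(Q^{(i)})\le C$ for every $i$. In particular $\E\|X^i\|^q\le C$ and $\E\Nc(\widehat Q)\le C$.
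\end{lemma}

Let $\Ic(\mu)\in[0,\infty]$ be the Fisher information. It is the best constant in $\mu(\dv g)^2\le\Ic(\mu)\mu(|g|^2)$, where $g$ ranges over bounded $C^1$ vector fields with bounded derivative.

\begin{lemma}\label{lem:reg}
Let $\Nc(Q)\le\lambda^q$. Then $\int_0^T\sqrt{t(T-t)}\,\Ic(Q_t)\d t\le C\lambda^2$. The curve $(Q_t)$ has $\Wc_2$-length at most $C\lambda$, and $\Wc_2(Q_s,Q_t)\le C\lambda|t-s|^{1/4}$.
\end{lemma}

We now show that $\widehat Q$ has the right cost.

\begin{lemma}\label{lem:noise}
We have $\E[\Sc(\widehat Q)+F(\widehat Q)]\le N^{-1}\Hc(\Q|\P^N)+CN^{-1/2}$.
\end{lemma}
\begin{proof}
The chain rule and \eqref{eq:jensen} give $\Hc(\Q|R^{\otimes N})=\sum_i\E\Sc(Q^{(i)})\ge N\E\Sc(\widehat Q)$. Write $L:=L^N(\X)$. By \eqref{eq:gibbs}, it suffices to prove $|\E F(L)-\E F(\widehat Q)|\le CN^{-1/2}$.

\step1 The signed measures $M^j:=\sum_{i\le j}(\delta_{X^i}-Q^{(i)})$ form a martingale in $j$. Let $r\in\{0,1\}$, and let $u(x,\theta)$ be $C^1$ in $\theta\in\R^k$, with $|u|+|\nabla_\theta u|\le C\langle x\rangle\langle\theta\rangle^r$. We claim that, for all $t$ and $j$,
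\begin{equation}\label{eq:mart}
\E\Big[\sup_\theta\langle\theta\rangle^{-2r-2\delta}\big|M^j_t(u(\cdot,\theta))\big|^2\Big]\le CN.
\end{equation}
Dividing by $\langle\theta\rangle^r$, we may take $r=0$. Fix $p>(k+1)/\delta$, and let $B$ be the space $W^{1,p}$ for the finite measure $\langle\theta\rangle^{-k-1}\d\theta$. Morrey's inequality on unit balls gives $|\phi(\theta)|\le C\langle\theta\rangle^\delta\|\phi\|_B$. Martingale differences in an $L^p$ space with $p\ge2$ satisfy $\E\|\sum_iD_i\|_p^2\le(p-1)\sum_i\E\|D_i\|_p^2$, see \cite{Pin}. Since $\|u(x,\cdot)\|_B\le C\langle x\rangle$, the claim follows.

The claim applies with $r=0$ to $K(\theta-x)-K(\theta)$, whose integral against $M^j_t$ is $K*M_t^j(\theta)$. It applies with $r=1$ to
\begin{align*}
u_1(x,\theta)&:=\Psi(x-\theta)-\Psi(x)-\Psi(\theta),\\
u_2(x,\theta)&:=K(x-y)\cdot K(x-z)-|K(x)|^2-K(y)\cdot K(z),\qquad\theta=(y,z).
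\end{align*}
Indeed, both vanish when $x=0$ or $\theta=0$, and their full gradients are bounded by $C(|x|+|\theta|)$. Hence both are bounded by $C|x||\theta|$.

\step2 Put $D:=L-\widehat Q=M^N/N$ and $\Sigma:=L+\widehat Q$. Then
\begin{align*}
L_T(\Psi*L_T)-\widehat Q_T(\Psi*\widehat Q_T)&=2D_T(\Psi)+\int D_T(u_1(\cdot,\theta))\Sigma_T(\d\theta),\\
L_t(|K*L_t|^2)-\widehat Q_t(|K*\widehat Q_t|^2)&=D_t(|K|^2)+\int D_t(u_2(\cdot,\theta))\widehat Q_t^{\otimes2}(\d\theta)+L_t\big((K*D_t)\cdot(K*\Sigma_t)\big).
\end{align*}
The first term on each right-hand side has mean zero. Since $2+2\delta=q$, the variable $\Sigma_t(\langle\cdot\rangle^{1+\delta})$ is bounded in $L^2$. By \eqref{eq:mart} and Cauchy--Schwarz, the other terms have $L^1$ norm at most $CN^{-1/2}$.

\step3 It remains to treat the term in $\Delta\Psi$. For each pair $i<j$, condition on $\Gc_{j-1}$ in $\E\Delta\Psi(X^j_t-X^i_t)$. The diagonal terms are bounded, so
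\[
\E\big[L_t(\Delta\Psi*L_t)-\widehat Q_t(\Delta\Psi*\widehat Q_t)\big]=\frac2{N^2}\sum_{j=1}^N\E\,Q_t^{(j)}\big(\dv(K*M^{j-1}_t)\big)+O(N^{-1}).
\]
Fix $j$, and let $\lambda:=\Nc(Q^{(j)})^{1/q}$ and $A_t:=\sup_\theta\langle\theta\rangle^{-\delta}|K*M_t^{j-1}(\theta)|$. The $j$-th integrand is at most $CA_t\lambda^\delta\Ic(Q_t^{(j)})^{1/2}$ in absolute value. By \eqref{eq:mart} and Lemmas \ref{lem:apriori} and \ref{lem:reg},
\[
\E\int_0^TA_t\lambda^\delta\Ic(Q^{(j)}_t)^{1/2}\d t\le C\bigg(\int_0^T\frac{\E A_t^2}{\sqrt{t(T-t)}}\d t\bigg)^{1/2}(\E\lambda^{2+2\delta})^{1/2}\le C\sqrt N.
\]
Summing over $j$ completes the proof.
\end{proof}

To correct the initial law of $\widehat Q$, we need to know the size of the set of gradients of $F$. For a law $\Pi$ on $S$, set
\[
\kappa^\Pi_t:=K*\Pi_t,\qquad g^\Pi_t(x):=\iint\big(K(y-x)+K(x)\big)\cdot K(y-z)\,\Pi_t(\d y)\Pi_t(\d z).
\]
The term $K(x)$ contributes nothing to the integral, because $K$ is odd. Up to an additive constant, the first variation of $F$ at $\Pi$ is therefore the following function of $x\in S$:
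\[
h^\Pi(x):=\int_0^1\big(\kappa^\Pi_T(rx_T)\cdot x_T-\kappa_0^\Pi(rx_0)\cdot x_0\big)\d r+\int_0^T\Big(\frac12|\kappa^\Pi_t|^2+g_t^\Pi-\dv\kappa_t^\Pi\Big)(x_t)\d t.
\]
For $\Lambda\ge1$, equip $\mathcal B_\Lambda:=\{\Pi:\Nc(\Pi)\le\Lambda^q\}$ with the pseudometric
\[
d_\Lambda(\Pi,\Pi'):=\sup_{t,x}\ \langle x/\Lambda\rangle^{-\delta}\Big(\Lambda^{-1}|\kappa_t^\Pi-\kappa_t^{\Pi'}|(x)+\Lambda^{-2}|g_t^\Pi-g_t^{\Pi'}|(x)\Big).
\]

\begin{lemma}\label{lem:cover}
There are $C$ and $\eta\in(0,1)$, independent of $\Lambda$, such that the following hold.
\begin{enumerate}
\item[$(i)$] For $\Pi,\Pi'\in\mathcal B_\Lambda$ and any law $P$ with $\Nc(P)<\infty$, we have $d_\Lambda(\Pi,\Pi')\le C$ and
\[
|P(h^\Pi-h^{\Pi'})|\le Cd_\Lambda(\Pi,\Pi')\,\Lambda\big(\Lambda+\Nc(P)^{1/2}\big).
\]
\item[$(ii)$] For every integer $k\ge1$, the set $\mathcal B_\Lambda$ has a Borel partition into at most $\exp(C2^{(2-\eta)k})$ cells of $d_\Lambda$-diameter at most $C2^{-k}$.
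\end{enumerate}
\end{lemma}
\begin{proof}
We argue $(i)$. The bounds $|\kappa^\Pi_t-K|\le C\Lambda$ and $|g_t^\Pi|\le C\Lambda^2$ give $d_\Lambda\le C$. Apart from the divergence, the terms of $h^\Pi-h^{\Pi'}$ are bounded by
\[
Cd_\Lambda\Lambda(\Lambda+\|x\|)(1+\|x\|/\Lambda)^\delta\le Cd_\Lambda\Lambda(\Lambda+\|x\|^{q/2}).
\]
With $\lambda:=\Nc(P)^{1/q}$, the divergence contributes at most $Cd_\Lambda\Lambda\lambda^\delta\int_0^T\Ic(P_t)^{1/2}\d t\le Cd_\Lambda\Lambda\lambda^{1+\delta}$, by Lemma \ref{lem:reg} and Cauchy--Schwarz. As $\lambda^{1+\delta}=\Nc(P)^{1/2}$, this proves $(i)$. We argue $(ii)$ in three steps, with $\eps:=2^{-k}$.

\step1 Divide space by $\Lambda$ and replace $K$ by $K(\Lambda\,\cdot)/\Lambda$, which has the same Lipschitz constant. Let $\nu_t$ be the rescaled version of $\Pi_t\otimes\Pi_t$. By Lemma \ref{lem:reg}, this curve has bounded length and bounded $\frac14$-H\"older constant. It lies in a fixed set $\mathcal M:=\{\nu\in\Pc_q(\R^{2m}):\nu(|\cdot|^q)\le C\}$. The rescaled pair $(\kappa^\Pi_t-K,g_t^\Pi)$ has the form $\Gamma[\nu_t]$, where
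\[
\Gamma[\nu](x):=\int u(x,\theta)\nu(\d\theta),\qquad|u(x,\theta)-u(x',\theta')|\le C(1+|\theta|+|\theta'|)(|x-x'|+|\theta-\theta'|),
\]
and $u(x,0)=0$. Thus $\Gamma$ is bounded and Lipschitz on $(\mathcal M,\Wc_2)\times\R^m$. Because of the weight, the region $|x|\ge\eps^{-1/\delta}$ contributes at most $C\eps$ to the distance. It therefore suffices to approximate $\Gamma[\nu_t](x)$ within $C\eps$ on fixed grids of times and points, each of cardinality at most $\e^{Ck}$. A covering of the resulting finite-dimensional vectors gives a Borel partition.

We record how to discretize $\nu\in\mathcal M$ with $\Wc_2$-error $Cr$, for $r\le1/2$. Send the mass outside the ball of radius $r^{-2/(q-2)}$ to the origin, and round the rest to $r\mathbb Z^{2m}$ towards the origin. The result is in $\mathcal M$ and is supported on a fixed set of at most $r^{-C}$ points. Next round the weights down to multiples of a large fixed power of $r$, sending the excess to the origin. This gives a $Cr$-net of $\mathcal M$ with at most $\exp(r^{-C_1})$ elements, for some constant $C_1\ge1$.

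\step2 Let $\eps':=\eps/k$ and $r\ge\eps'$. We claim that the functions $\Gamma[\nu]-\Gamma[\nu']$, with $\nu,\nu'\in\mathcal M$ and $\Wc_2(\nu,\nu')\le Cr$, can be approximated within $C\eps'$ on the spatial grid by a list of log-cardinality at most
\begin{equation}\label{eq:maurey}
Ck^2(r/\eps')^2.
\end{equation}
By Step 1, at the price of an error $C\eps'$, we may assume that $\nu$ and $\nu'$ are supported on a fixed set of $\e^{Ck}$ points. For distinct $\theta,\theta'$ in this set, consider the uniformly bounded functions
\[
\frac{u(\cdot,\theta)-u(\cdot,\theta')}{(1+|\theta|+|\theta'|)|\theta-\theta'|}.
\]
The denominator has integral at most $Cr$ under an optimal coupling. Hence $\Gamma[\nu]-\Gamma[\nu']$ is $Cr$ times a convex combination of these functions and of $0$. Sample $n$ of them independently according to the weights of this combination. By Hoeffding's inequality and a union bound over the grid, some sample average has error at most $Cr\sqrt{k/n}$. There are at most $\e^{Ckn}$ such averages. The choice $n:=\lceil k(r/\eps')^2\rceil$ proves \eqref{eq:maurey}.

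\step3 Cut the curve $(\nu_t)$ into $2^k$ arcs of equal length, with initial points $\nu^0,\dots,\nu^{2^k-1}$. The map sending each grid time to its arc is nondecreasing, so there are at most $\exp(Ck2^k)$ possibilities for it. It remains to approximate all the $\Gamma[\nu^i]$ within $C\eps$.

Let $J:=\lceil k/(C_1+1)\rceil$. For $J\le l\le k$, let $i_l$ be $i$ rounded down to a multiple of $2^{k-l}$. Choose $\bar\nu^{i_J}$ within $C2^{-J}$ of $\nu^{i_J}$ in the net of Step 1. Then
\[
\Gamma[\nu^i]=\Gamma[\bar\nu^{i_J}]+\big(\Gamma[\nu^{i_J}]-\Gamma[\bar\nu^{i_J}]\big)+\sum_{l=J+1}^k\big(\Gamma[\nu^{i_l}]-\Gamma[\nu^{i_{l-1}}]\big).
\]
As $i$ varies, there are at most $2^l$ differences at each level $l\in\{J,\dots,k\}$. Step 2 applies to each of them with $r=2^{-l}$. The total error is at most $Ck\eps'=C\eps$. The logarithm of the total number of choices is at most
\[
Ck2^k+2^{(C_1+1)J}+C\sum_{l=J}^k2^lk^44^{k-l}\le Ck2^k+Ck^44^k2^{-J}.
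\]
This proves $(ii)$ with $\eta:=1/(2C_1+2)$.
\end{proof}

The next lemma is the exchange of trajectories announced in the introduction. It corrects the initial law at a small cost to first order.

\begin{lemma}\label{lem:exchange}
Let $\Pi=\Pi(\omega)$ be a random law with $\E\Nc(\Pi)\le\E\Nc(\widehat Q)$. There is a random law $\widetilde Q=\widetilde Q(\omega)$ such that
\begin{equation}\label{eq:props}
\widetilde Q_0=\muin\ \text{a.s.},\qquad\E\widetilde Q=\E\widehat Q,\qquad\E\Sc(\widetilde Q)\le\E\Sc(\widehat Q),\qquad\E\Nc(\widetilde Q)\le\E\Nc(\widehat Q),
\end{equation}
and $\E[(\widetilde Q-\widehat Q)(h^\Pi)]\le CN^{-1/2}$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the smallest of the numbers $2^n$, $n\ge0$, for which $\Pi\in\mathcal B_{2^n}$. By Lemma \ref{lem:apriori}, $p_n:=\Q(\Lambda=2^n)\le C2^{-qn}$. Put $G_0:=\Lambda$. For $1\le j\le N$, let $G_j$ consist of $G_{j-1}$ and of the cell containing $\Pi$ in the $j$-th partition of $\mathcal B_\Lambda$. Let $\iota_j$ be minus the logarithm of the probability of the observed value of $G_j$. The entropy of a finite variable is at most the logarithm of its number of values, so Lemma \ref{lem:cover}$(ii)$ gives
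\begin{equation}\label{eq:iota}
\E[\Lambda^2\iota_j]\le\sum_n4^np_n\big(\log(1/p_n)+C2^{(2-\eta)j}\big)\le C2^{(2-\eta)j}.
\end{equation}
Given $\omega$, draw $\xi$ from $L^N(\X_0)$, so that $\xi\sim\muin$. The initial positions are i.i.d. Convexity and superadditivity of relative entropy therefore give, for every event $A\subseteq S^N$ of positive probability,
\begin{equation}\label{eq:info}
\Hc\big(\Lc(\xi|A)\,\big|\,\muin\big)\le\frac1N\Hc\big(\Lc(\X_0|A)\,\big|\,\muin^{\otimes N}\big)\le\frac1N\log\frac1{\Q(A)}.
\end{equation}

\step1 We couple $(\xi,\omega)$ with a copy $\omega'$ of $\omega$ that is independent of $\xi$. First sample $\xi$. For $j=0,\dots,N$, sample $G_j$ from $\Lc(G_j|\xi,G_{j-1})$ and $G'_j$ from $\Lc(G_j|G_{j-1}=G'_{j-1})$, where $G_{-1}=G'_{-1}$ is constant. Use a maximal coupling while $G_{j-1}=G'_{j-1}$, and the independent coupling afterwards. Finally, sample $\omega$ from $\Lc(\omega|\xi,G_N)$ and, independently, $\omega'$ from $\Lc(\omega|G_N=G_N')$. Then $(\xi,\omega)$ has its original law, and $\omega'$ has law $\Q$ conditionally on $\xi$.

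Let $P$ be the conditional law of $\widehat Q(\omega)$ given that the initial point is $\xi$. Define the function $\widetilde Q$ on $S^N$ by $\widetilde Q(\omega'):=\E[P|\omega']$. Independence gives $\widetilde Q_0=\muin$, and $\E\widetilde Q=\E P=\E\widehat Q$. The two inequalities in \eqref{eq:props} follow from \eqref{eq:jensen}. Moreover,
\[
\E[(\widetilde Q-\widehat Q)(h^\Pi)]=\E Z,\qquad Z:=P\big(h^{\Pi(\omega')}-h^{\Pi(\omega)}\big).
\]
Let $\tau$ be the first $j$ with $G_j\ne G_j'$, and $\tau:=N+1$ if there is none. The variable $\varphi:=\Lambda+\Nc(P)^{1/2}$ is a function of $(\xi,\omega)$, and $\E\varphi^2\le C$.

\step2 We bound $Z$ on $\{\tau\ge1\}$. By Lemma \ref{lem:cover}, $|Z|\le C2^{-j}\Lambda\varphi$ on $\{\tau=j\}$ for $j\ge1$. In particular $\{\tau=N+1\}$ contributes at most $C2^{-N}$. Let $\rho_j$ be the density of $\Lc(\xi|G_j)$ with respect to $\muin$. For $1\le j\le N$, Bayes' formula and maximality of the coupling give
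\[
\P(\tau=j\,|\,\xi,\omega)\le r_j:=\big(1-\rho_{j-1}(\xi)/\rho_j(\xi)\big)_+.
\]
By \eqref{eq:hell}, \eqref{eq:info} and $\iota_{j-1}\le\iota_j$,
\[
\E[r_j^2|G_j]=\int\frac{(\rho_j-\rho_{j-1})_+^2}{\rho_j}\d\muin\le4\int(\sqrt{\rho_j}-\sqrt{\rho_{j-1}})^2\d\muin\le\frac{16\iota_j}N.
\]
Cauchy--Schwarz and \eqref{eq:iota} now give
\[
\sum_{j=1}^N\E\big[|Z|\mathbf 1_{\{\tau=j\}}\big]\le\frac C{\sqrt N}\sum_{j=1}^N2^{-j}\E[\Lambda^2\iota_j]^{1/2}\le\frac C{\sqrt N}\sum_{j\ge1}2^{-\eta j/2}.
\]

\step3 We bound $Z$ on $\{\tau=0\}$. Fix $n\ne n'$ with $p_n,p_{n'}>0$ and let $A:=\{G_0=2^n,G_0'=2^{n'}\}$. Put $\bar n:=n\vee n'$ and $\bar p:=p_n\wedge p_{n'}\le C2^{-q\bar n}$. On $A$, Lemma \ref{lem:cover}$(i)$ at scale $2^{\bar n}$ gives $|Z|\le C(4^{\bar n}+2^{\bar n}\varphi)$. Let $\varrho_n$ be the density of $\Lc(\xi|\Lambda=2^n)$. By maximality of the coupling,
\[
\zeta(x):=\P(A|\xi=x)\le\min\big\{p_n(\varrho_n(x)-1)_+,\ p_{n'}(1-\varrho_{n'}(x))_+\big\}.
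\]
Use the first bound if $p_n\le p_{n'}$. Otherwise use the second, noting that $p_n\varrho_n\ge p_n>p_{n'}$ wherever $\zeta>0$. In both cases, Pinsker's inequality, \eqref{eq:hell} and \eqref{eq:info} yield
\[
\P(A)\le\bar p\sqrt{\frac{\log(1/\bar p)}N},\qquad\E\big[\P(A|\xi,\omega)^2\big]=\int\frac{\zeta^2}{p_n\varrho_n}\d\muin\le\frac{4\bar p\log(1/\bar p)}N.
\]
Therefore $\E[|Z|\mathbf 1_A]\le CN^{-1/2}(4^{\bar n}\bar p+2^{\bar n}\sqrt{\bar p})\sqrt{\log(1/\bar p)}$. Since $q>2$, the sum over $(n,n')$ is at most $CN^{-1/2}$.
\end{proof}

\subsection{The general case: Proof of Theorem \ref{thm:rate}$(i)$}

We replace $\widehat Q$ by corrected laws, a fraction $1/N$ at a time. For $l=0,\dots,N$, define recursively
\[
\Pi^l:=\Big(1-\frac lN\Big)\widehat Q+\frac1N\sum_{i=0}^{l-1}\widetilde Q^i,
\]
where $\widetilde Q^i$ is given by Lemma \ref{lem:exchange} applied to $\Pi^i$. The lemma applies at every stage, by \eqref{eq:jensen} and \eqref{eq:props}. All these random laws have mean $\E\widehat Q=\Lc(X^1)$. Expanding the cubic form $F$ and using the bound on $U$, we get
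\[
\E F(\Pi^{l+1})-\E F(\Pi^l)\le\frac1N\E\big[(\widetilde Q^l-\widehat Q)(h^{\Pi^l})\big]+\frac C{N^2}\le CN^{-3/2}.
\]
Hence $\E F(\Pi^N)\le\E F(\widehat Q)+CN^{-1/2}$. The law $\Pi^N$ is the average of the $\widetilde Q^i$, so $\Pi_0^N=\muin$ a.s., $\E\Pi^N_T=\mufin$ and $\E\Sc(\Pi^N)\le\E\Sc(\widehat Q)$. Apply Lemmas \ref{lem:mix} and \ref{lem:noise}, and take the infimum over reduced $\Q$. This gives
\[
\Ve^n\le\Ve^N+\frac C{\sqrt N}+\frac Cn\qquad\text{for all }n,N\ge1.
\]
By Theorem \ref{thm:limit}, letting $n\to\infty$ gives the lower bound and letting $N\to\infty$ gives the upper bound.\qed

\subsection{The deterministic initial condition: Proof of Theorem \ref{thm:rate}$(ii)$}

Here $q=4$, and by $(i)$ we may assume $N\ge3$. Each $Q^{(k)}$ already starts from $\muin$, so no correction is needed. Set $e_k:=\E\Hc(Q^{(k)}|R)$ and $\mathcal E:=\E U(X^1,X^2,X^3)$. The chain rule and \eqref{eq:gibbs} give
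\begin{equation}\label{eq:avg}
\frac1N\Hc(\Q|\P^N)\ge\frac1N\sum_{k=1}^Ne_k+\mathcal E-\frac CN.
\end{equation}
By exchangeability, $\E[Q^{(l)}|\Gc_{k-1}]=Q^{(k)}$ for $l\ge k$. Thus $e_l-e_k=\E\Hc(Q^{(l)}|Q^{(k)})\ge0$. For $k\le N-2$, the chain rule then gives
\[
\E\,\Hc\big(\Lc(X^k,X^{k+1},X^{k+2}|\Gc_{k-1})\,\big|\,(Q^{(k)})^{\otimes3}\big)=(e_{k+1}-e_k)+(e_{k+2}-e_k)\le2(e_{k+2}-e_k).
\]
By \eqref{eq:hell}, any two laws satisfy $|\mu(U)-\nu(U)|^2\le2(\mu+\nu)(U^2)\,\Hc(\mu|\nu)$. Since $\E\|X^1\|^4\le C$, we deduce
\[
|\E F(Q^{(k)})-\mathcal E|\le C_0\sqrt{e_{k+2}-e_k}.
\]
Put $u_k:=\Vb-\mathcal E-e_k$, a nonincreasing sequence. Lemma \ref{lem:mix} gives $u_k\le\E F(Q^{(k)})-\mathcal E$. Hence $u_1\le C$ and
\[
u_k\le C_0\sqrt{u_k-u_{k+2}},\qquad1\le k\le N-2.
\]
If $u_{k+2}>0$, then $u_{k+2}^{-1}-u_k^{-1}\ge(u_k-u_{k+2})/u_k^2\ge C_0^{-2}$. It follows that $u_k\le C/k$ for all $k\le N$. By \eqref{eq:avg},
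\[
\Vb-\frac1N\Hc(\Q|\P^N)\le\frac1N\sum_{k=1}^Nu_k+\frac CN\le\frac{C\log N}N.
\]
Taking the infimum over reduced $\Q$ completes the proof.\qed

\subsection{The Gaussian case: Proof of Theorem \ref{thm:sharp}}

The computation is of the same kind as for the spherical model of Berlin and Kac \cite{BK}. Choose an orthonormal basis of $\R^N$ containing $N^{-1/2}(1,\dots,1)$. In this basis the uncontrolled system consists of one Brownian motion and $N-1$ Ornstein--Uhlenbeck processes, independent and all started from $\muin$. For the two types of process, the quantity $\E\log\E[\e^{zY_T^2/2}|Y_0]$ equals, respectively,
\[
\psi_0(z):=-\frac12\log(1-zT)+\frac{za^2}{2(1-zT)},\qquad\psi(z):=-\frac12\log(1-zs)+\frac{z\e^{-2T}a^2}{2(1-zs)}.
\]
Put $\chi(z):=zv/2-\psi(z)$, and note that $v_*=2\psi'(1/T)$. We claim that
\begin{equation}\label{eq:exact}
\Ve^N=\max_{z<1/T}\Big\{\chi(z)+\frac{\psi(z)-\psi_0(z)}N\Big\},\qquad\Ve(\mufin)=\max_{z<1/s}\chi(z).
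\end{equation}
The Gibbs variational inequality for $z|\X_T|^2/2$, conditionally on $\X_0$, gives ``$\ge$'' in the first identity. The function $\psi_0'+(N-1)\psi'$ increases from $0$ to $\infty$ on $(-\infty,1/T)$, so there is a unique $z_N$ with
\begin{equation}\label{eq:saddle}
2\psi_0'(z_N)+2(N-1)\psi'(z_N)=Nv.
\end{equation}
Tilt $\P^N$ by $\exp(z_N|\X_T|^2/2)$, normalizing conditionally on $\X_0$. The terminal law is centred, Gaussian and exchangeable, with marginal variance $v$ by \eqref{eq:saddle}. The tilted law is therefore admissible, and it gives equality.

For the second identity, $X-\E X$ is an Ornstein--Uhlenbeck process with control $\alpha-\E\alpha$ and the same end marginals as $X$. This gives ``$\ge$'' in the same way. The optimally tilted Ornstein--Uhlenbeck process is centred at all times, so it solves the mean field equation and gives equality.

Let $v>v_*$. Then $\chi'(1/T)>0$, so $\chi(1/T)<\Ve(\mufin)$. Put $\eps_N:=1-z_NT$. By \eqref{eq:saddle}, $2\psi_0'(z_N)\ge N(v-v_*)$. Hence $\eps_N\to0$ and
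\[
\frac1N\Big(\frac T{\eps_N}+\frac{a^2}{\eps_N^2}\Big)\to v-v_*.
\]
Thus $\sqrt N\eps_N\to a/\sqrt{v-v_*}$ if $a>0$, and $N\eps_N\to T/(v-v_*)$ if $a=0$. Expanding \eqref{eq:exact} gives
\[
\Ve^N-\chi(1/T)=-\frac{(v-v_*)\eps_N}{2T}-\frac{a^2}{2TN\eps_N}+\frac{\log\eps_N}{2N}+O\big(\eps_N^2+N^{-1}\big).
\]
By Theorem \ref{thm:limit}, $\Vb=\chi(1/T)$, and both limits follow.

Finally, $\psi(0)=\psi_0(0)$ and $\psi'(0)<\psi_0'(0)$, so $\psi>\psi_0$ on some interval $(-z_0,0)$. If $v$ is slightly below $2\psi'(0)=s+\e^{-2T}a^2$, the maximizer $z_*$ of $\chi$ lies in this interval. Then \eqref{eq:exact} and $\Vb\le\Ve(\mufin)$ give $N(\Ve^N-\Vb)\ge\psi(z_*)-\psi_0(z_*)>0$.\qed

\appendix
\section{Appendix}

\paragraph*{Proof of Lemma \ref{lem:weak}.}
We treat both problems at once, writing $X=\xi+\int_0^\cdot\beta_t\d t+\sigma B$ for the whole state on an arbitrary filtered space. For $r\in(0,1)$, let $t_n:=T(1-r^n)$ and $I_n:=[t_n,t_{n+1})$. Define $\beta^r:=\zeta_n$ on $I_n$, where
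\[
\zeta_0:=0,\qquad\zeta_{n+1}:=\frac1{|I_{n+1}|}\int_{I_n}\beta_t\d t.
\]
The map $\beta\mapsto\beta^r$ has norm at most $r^{-1/2}$ on $L^2(0,T)$, and $\beta^r\to\beta$ in $L^2$ as $r\uparrow1$ when $\beta$ is continuous. Hence $\beta^r\to\beta$ in $L^2(\d t\otimes\d\P)$, and the costs converge by \eqref{eq:stab}. Since $\int_0^T\beta^r_t\d t=\int_0^T\beta_t\d t$, the terminal state is unchanged.

It remains to reproduce the cost of $\beta^r$ on the original space. The increment $\Delta_n:=B_{t_{n+1}}-B_{t_n}$ is independent of $(\xi,(\Delta_k)_{k<n},(\zeta_k)_{k\le n})$. On the original space, the Brownian bridge of the driving motion over $I_0$ provides i.i.d.\ uniform variables $(U_n)_{n\ge1}$. They are known at time $t_1$ and independent of the initial position, of the increment over $I_0$, and of all later increments. Use $U_n$ to sample $\zeta_n$ from its conditional law given $(\xi,(\Delta_k,\zeta_k)_{k<n})$. The resulting drift is adapted. At each time, the state and the drift have the same joint law as for $\beta^r$. The cost and the terminal law are therefore the same.\qed

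\paragraph*{Proof of Lemma \ref{lem:apriori}.}
Fix $c>0$ such that $\E\e^{2c\|Z\|^2}<\infty$ for a Brownian bridge $Z$ from $0$ to $0$. We use the following observation twice. Let $Y\ge0$ and $A\ge1$, and suppose $\d P'/\d P\le\e^{A+cY}$ and $\E^P\e^{2cY}\le\e^A$. Then $\E^{P'}\e^{cY}\le\e^{2A}$, and so
\begin{equation}\label{eq:obs}
\E^{P'}Y^{q/2}\le CA^{q/2},\qquad\Hc(P'|P)\le3A.
\end{equation}

Write $X^i$ as the affine interpolation of its endpoints plus a remainder $Z^i$. By \eqref{eq:gibbs}, given $(\X_0,\X_T)$, the law of $(Z^i)_i$ has density proportional to $\e^{-\Ac}$ with respect to independent Brownian bridges, where
\[
\Ac:=\frac12\int_0^T(|\nabla\Phi|^2-\Delta\Phi)(\X_t)\d t,\qquad-CN\le\Ac\le C\Big(N+\sum_i\|X^i\|^2\Big).
\]
Bound the normalizing constant from below by Jensen's inequality. Then \eqref{eq:obs} applies with $Y=\sum_i\|Z^i\|^2$ and $A=C(N+|\X_0|^2+|\X_T|^2)$. Dividing by $N^{q/2}$ and integrating over the endpoints gives
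\[
\E\Theta^q\le C,\qquad\text{where }\ \Theta^2:=1+|X^i_0|^2+|X^i_T|^2+\frac1N\sum_{j\ne i}\|X^j\|^2.
\]

Now let $P$ be the law of $X^i$ given its endpoints and all the other paths. Let $\Ac^0$ be the value of $\Ac$ when $X^i$ is replaced by the zero path. This replacement changes $\Delta\Phi$ by at most $C$, and changes each $\nabla_j\Phi$ with $j\ne i$ by at most $C\|X^i\|/N$. After it, $|\nabla_i\Phi|+\frac1N\sum_{j\ne i}|\nabla_j\Phi|\le C\Theta$. Before it, $|\nabla_i\Phi|\le C(\Theta+\|X^i\|)$. Therefore
\[
-C\Theta(\Theta+\|Z^i\|)\le\Ac-\Ac^0\le C(\Theta^2+\|Z^i\|^2).
\]
By the inequalities of Jensen and Young, the density of $P$ with respect to the Brownian bridge with the same endpoints is at most $\exp(C\Theta^2+c\|Z^i\|^2)$. So \eqref{eq:obs} gives $\Nc(P)\le C\Theta^q$. Since $Q^{(i)}=\E[P|\Gc_{i-1}]$, the result follows from \eqref{eq:jensen}.\qed

\paragraph*{Proof of Lemma \ref{lem:reg}.}
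We follow F\"ollmer's entropy approach to time reversal \cite{Fol85}. Expectations are under $Q$. The entropy of $Q$ relative to $\int R^{xy}Q_{0T}(\d x,\d y)$ is at most $\lambda^2$. By \eqref{eq:girs}, in the canonical filtration enlarged by $X_T$,
\[
\d X_t=\beta_t\d t+\d B_t,\qquad\beta_t=Y_t+\gamma_t,\qquad Y_t:=\frac{X_T-X_t}{T-t},\qquad\E\int_0^T|\gamma_t|^2\d t\le2\lambda^2.
\]
Since $\d Y_t=-(T-t)^{-1}(\gamma_t\d t+\d B_t)$, we have $\E|Y_t|^2\le C\lambda^2/(T-t)$. The same argument applies to the time-reversed process, whose drift at time $T-t$ we denote by $\bar\beta_t$. Thus $\varsigma_t^2:=2\E[|\beta_t|^2+|\bar\beta_t|^2]$ satisfies
\begin{equation}\label{eq:speed}
\int_0^T\sqrt{t(T-t)}\,\varsigma_t^2\d t\le C\lambda^2.
\end{equation}
For a vector field $g\in C_c^\infty((0,T)\times\R^m)$, consider the sums $\sum_i(g(t_{i+1},X_{t_{i+1}})-g(t_i,X_{t_i}))\cdot(X_{t_{i+1}}-X_{t_i})$. As the mesh vanishes they converge in $L^1$ to $\int_0^T\dv g(t,X_t)\d t$. Compute the mean of the right-endpoint terms with $\bar\beta$ and that of the left-endpoint terms with $\beta$. This gives
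\[
\E\int_0^T\dv g(t,X_t)\d t=-\E\int_0^Tg(t,X_t)\cdot(\beta_t+\bar\beta_t)\d t.
\]
Testing on a countable dense family and using a cutoff, we obtain $\Ic(Q_t)\le\varsigma_t^2$ for a.e.\ $t$. The same identity turns the Fokker--Planck equation of $(Q_t)$ into the continuity equation with velocity $\frac12\E[\beta_t-\bar\beta_t|X_t]$. The $L^2$ norm of the velocity bounds the $\Wc_2$-speed \cite[Theorem 8.3.1]{AGS}, so $\Wc_2(Q_s,Q_t)\le\int_s^t\varsigma_r\d r$. All three claims now follow from \eqref{eq:speed} and Cauchy--Schwarz.\qed

{\small
\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Second edition, Birkh\"auser, 2008.
\bibitem{AAV} A. Asadi, E. Abbe and S. Verd\'u. Chaining mutual information and tightening generalization bounds. \emph{NeurIPS}, 2018.
\bibitem{Aug} F. Augeri. A transportation approach to the mean-field approximation. \emph{Probab. Theory Related Fields} 180, 2021.
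\bibitem{BCGL} J. Backhoff, G. Conforti, I. Gentil and C. L\'eonard. The mean field Schr\"odinger problem: ergodic behavior, entropy estimates and functional inequalities. \emph{Probab. Theory Related Fields} 178:475--530, 2020.
\bibitem{BK} T. Berlin and M. Kac. The spherical model of a ferromagnet. \emph{Phys. Rev.} 86, 1952.
\bibitem{BGK} M. Berta, L. Gavalakis and I. Kontoyiannis. A third information-theoretic approach to finite de Finetti theorems. Preprint, 2023.
\bibitem{CDJS} P. Cardaliaguet, S. Daudin, J. Jackson and P. Souganidis. An algebraic convergence rate for the optimal control of McKean--Vlasov dynamics. \emph{SIAM J. Control Optim.} 61, 2023.
\bibitem{CD} S. Chatterjee and A. Dembo. Nonlinear large deviations. \emph{Adv. Math.} 299, 2016.
\bibitem{DDJ} S. Daudin, F. Delarue and J. Jackson. On the optimal rate for the convergence problem in mean field control. \emph{J. Funct. Anal.} 287, 2024.
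\bibitem{DR} F. C. De Vecchi and C. Rigoni. A description based on optimal transport for a class of stochastic McKean--Vlasov control problems. arXiv:2405.12960, 2024.
\bibitem{DE} P. Dupuis and R. Ellis. \emph{A weak convergence approach to the theory of large deviations}. Wiley, 1997.
\bibitem{Eld} R. Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. arXiv:1811.11530, 2018.
\bibitem{Fol85} H. F\"ollmer. An entropy approach to the time reversal of diffusion processes. In \emph{Stochastic differential systems}, Springer, 1985.
\bibitem{Fol88} H. F\"ollmer. Random fields and diffusion processes. In Lecture Notes in Math. 1362, Springer, 1988.
\bibitem{FW} M. Frank and P. Wolfe. An algorithm for quadratic programming. \emph{Naval Res. Logist. Quart.} 3, 1956.
\bibitem{HT23} C. Hern\'andez and L. Tangpi. Propagation of chaos for mean field Schr\"odinger problems. \emph{SIAM J. Control Optim.} 63:112--150, 2025. arXiv:2304.09340.
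\bibitem{HT26} C. Hern\'andez and L. Tangpi. Optimal transportation under McKean--Vlasov dynamics. arXiv:2610.17626, 2026.
\bibitem{Lac} D. Lacker. Limit theory for controlled McKean--Vlasov dynamics. \emph{SIAM J. Control Optim.} 55, 2017.
\bibitem{Leh} J. Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49, 2013.
\bibitem{Leo12} C. L\'eonard. Girsanov theory under a finite entropy condition. In \emph{S\'eminaire de Probabilit\'es XLIV}, Springer, 2012.
\bibitem{Leo14} C. L\'eonard. A survey of the Schr\"odinger problem and some of its connections with optimal transport. \emph{Discrete Contin. Dyn. Syst.} 34, 2014.
\bibitem{Mar} K. Marton. Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. \emph{Ann. Probab.} 24, 1996.
\bibitem{Mun} S. Munoz. The optimal rate of convergence in mean field control via recoupled shadow flows. arXiv:2607.11062, 2026.
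\bibitem{Pin} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1994.
\bibitem{Pis} G. Pisier. Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.
\bibitem{Sch} E. Schr\"odinger. Sur la th\'eorie relativiste de l'\'electron et l'interpr\'etation de la m\'ecanique quantique. \emph{Ann. Inst. H. Poincar\'e} 2, 1932.
\end{thebibliography}
}
\end{document}
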